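\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\scrA}{{\mathscr A}}
\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\al}{\alpha}

\begin{document}

\title{On the Bruhat decomposition for parahoric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{section}{1}

Let $G$ be a connected reductive group over a field $F$ which is complete for a discrete valuation, and whose residue field is perfect of cohomological dimension at most one. Richarz \cite[Theorem 1.4]{Ri} shows that the double cosets in $G(F)$ of two parahoric subgroups are indexed by double cosets in the Iwahori-Weyl group. The case of an algebraically closed residue field is due to Haines and Rapoport \cite[Proposition 8]{HR}; see also \cite[Theorem 7.8.1]{KP}. In this note, we prove the theorem, for any two facets of an apartment, directly from the relations between root groups.

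Two other routes are known to us. The one taken in \cite{Ri} goes back to Iwahori and Matsumoto \cite{IM}. It needs an affine Tits system in a subgroup of $G(F)$, the general theory of Tits systems, and a passage from the subgroup to $G(F)$. The other, due to Bruhat and Tits \cite[\S 7.3]{BT1} and extended in \cite[\S 5]{HIL}, first establishes an Iwasawa decomposition, and derives the Bruhat decomposition from it by a second argument. Here we need neither a Tits system nor an Iwasawa decomposition, and no property of the building is used. We observe instead that the union of the double cosets meeting the normalizer does not change when one of the two parahoric subgroups is moved across a wall. This forces the union to be all of $G(F)$, cf.~Lemma \ref{exist}.

The remaining ingredients are due to Bruhat and Tits. Lemmas \ref{rankone} and \ref{factor} are special cases of \cite[6.4.7, 6.4.9]{BT1}, on which the earlier routes also depend; we include their proofs. The choice of positive roots in Lemma \ref{unique} is a device from \cite[\S 7]{BT1}. The rank one step in Lemma \ref{exist} is the one familiar from \cite{IM} and from the proof of the Iwasawa decomposition \cite[7.3.1]{BT1}.

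\smallskip
Choose a maximal $F$-split torus $A\subset G$, with centralizer $M$ and normalizer $N$. The group $N(F)$ acts by affine transformations on the enlarged apartment $\scrA$ of $A$. We write $\Phi$ for the system of non-divisible roots of $A$ in $G$, and $U_a$ for the group of $F$-points of the root group of $a\in\Phi$. Given a positive system $\Phi^+$, the $U_a$ with $a\in\pm\Phi^+$ generate a group $U^\pm$.

\subsection{Root groups and the Iwahori-Weyl group}
We list everything that will be quoted. The first fact holds over any field, cf.~\cite[\S 5]{BoT}.

\begin{itemize}
\item[(R1)] The group $G(F)$ is generated by $N(F)$ and the $U_a$. The product map $U^-\times M(F)\times U^+\to G(F)$ is injective, and its image meets $N(F)$ in $M(F)$. In particular, $N(F)\cap U^-U^+=\{1\}$.
\end{itemize}

The next four describe the valuation of the root datum, by which the apartment and its facets are defined, cf.~\cite[\S 6.2]{BT1}, \cite[\S 5.1]{BT2}, and the summary in \cite[1.4, 1.7]{Ti}. Every $u\in U_a\setminus\{1\}$ determines an affine function $\al_u$ on $\scrA$ with linear part $a$. The zero sets of these functions are the \emph{walls}. They form a locally finite arrangement of hyperplanes, whose facets are the facets of $\scrA$. Put $\al_1=\infty$, and for $x\in\scrA$ put
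\[
U_{a,x}=\{u\in U_a\;|\;\al_u(x)\geq 0\}.
\]

\begin{itemize}
\item[(R2)] For $u,u'\in U_a$, one has $\al_{u^{-1}}=\al_u$ and $\al_{uu'}\geq\min(\al_u,\al_{u'})$. Hence $U_{a,x}$ is a group, and $\al_{uu'}=\al_{u'}$ whenever $\al_u>\al_{u'}$.
\item[(R3)] For $n\in N(F)$, one has $nU_{a,x}n^{-1}=U_{na,nx}$, and $n$ permutes the walls.
\item[(R4)] For $b\neq\pm a$, the commutators of $U_{a,x}$ with $U_{b,x}$ lie in the group generated by the $U_{c,x}$ with $c\in\Phi\cap(\mathbb{R}_{>0}\,a+\mathbb{R}_{>0}\,b)$.
\item[(R5)] Every $u\in U_a\setminus\{1\}$ is a product
\[
u=v\,m\,v'\qquad\text{with}\qquad v,v'\in U_{-a},\quad \al_v=\al_{v'}=-\al_u,
\]
where $m\in N(F)$ lifts the reflection $s_a\in N(F)/M(F)$ and fixes the wall $\al_u=0$ pointwise.
\end{itemize}

For $\mathrm{SL}_2$, property (R5) is the identity
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)=
\left(\begin{smallmatrix}1&0\\1/t&1\end{smallmatrix}\right)
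\left(\begin{smallmatrix}0&t\\-1/t&0\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\1/t&1\end{smallmatrix}\right)$.
The last fact describes parahoric subgroups by generators, and is often taken as their definition, cf.~\cite[5.2.4, 5.2.6]{BT2}.

\begin{itemize}
\item[(R6)] The unique parahoric subgroup $M_1$ of $M(F)$ is normal in $N(F)$ and acts trivially on $\scrA$. If $x$ is a point of the facet $\fraka$, then the parahoric subgroup $P_\fraka$ is generated by $M_1$ and the $U_{a,x}$, $a\in\Phi$.
\end{itemize}

For $x\in\fraka$, we write $P_x=P_\fraka$ and $N_x=N(F)\cap P_x$. By (R3) and (R6),
\begin{equation}\label{conj}
nP_xn^{-1}=P_{nx}\qquad\text{and}\qquad nN_xn^{-1}=N_{nx}\qquad\text{for } n\in N(F).
\end{equation}

\begin{dfn}[{\cite[Definition 1.1]{Ri}}]\label{IW}
The quotient $W=N(F)/M_1$ is called the \emph{Iwahori-Weyl group}. For a facet $\fraka\subset\scrA$ and $x\in\fraka$, its subgroup $N_x/M_1$ is denoted by $W_\fraka$.
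\end{dfn}

\subsection{Factorization of a parahoric subgroup}
Fix $x\in\scrA$. Given a positive system $\Phi^+$, let $U_x^\pm$ be the group generated by the $U_{b,x}$ with $b\in\pm\Phi^+$. If $a\in\Phi^+$ is a simple root, let $V_x^\pm$ be the group generated by the $U_{b,x}$ with $b\in\pm(\Phi^+\setminus\{a\})$. For such $b$, a root in $\mathbb{R}a+\mathbb{R}_{>0}\,b$ is different from $\pm a$ and has the same sign as $b$. So by (R4), both $U_{a,x}$ and $U_{-a,x}$ normalize $V_x^+$ and $V_x^-$, and
\begin{equation}\label{simple}
U_x^+=U_{a,x}V_x^+,\qquad U_x^-=U_{-a,x}V_x^-.
\end{equation}

\begin{lem}\label{rankone}
For every $a\in\Phi$, one has $U_{a,x}U_{-a,x}\subset N_xU_{-a,x}U_{a,x}$.
\end{lem}

\begin{proof}
Let $u\in U_{a,x}$ and $v\in U_{-a,x}$ be non-trivial. It suffices to show that $uv\in N(F)U_{-a,x}U_{a,x}$, because the first factor then lies in $P_x$. The function $\al_u+\al_v$ is a constant $\geq 0$. Write $v=u_1mu_2$ as in (R5).

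If the constant is zero, then $\al_v(x)=0$. Hence $u_1,u_2\in U_{a,x}$ and $mx=x$, so that $uv\in U_{a,x}\,m\,U_{a,x}=m\,U_{-a,x}U_{a,x}$.

If it is positive, then $\al_u>\al_{u_1}$, and $\al_{uu_1}=-\al_v$ by (R2). Writing $uu_1=v_1m'v_2$ as in (R5), we have $\al_{v_1}=\al_v$ and
\[
uv=v_1\cdot m'm\cdot(m^{-1}v_2m)u_2\;\in\; U_{-a,x}\cdot M(F)\cdot U_a.
\]
The same computation for $v^{-1}u^{-1}$ shows that $uv\in U_{-a}\cdot M(F)\cdot U_{a,x}$. The three factors are unique by (R1), and so $uv\in U_{-a,x}\,m'm\,U_{a,x}$. Since $m$ and $m'$ induce the same reflection of $\scrA$, the element $m'm$ normalizes $U_{-a,x}$, and can be moved to the left.
\end{proof}

\begin{lem}\label{factor}
For every positive system, $P_x=N_xU_x^+U_x^-=U_x^-U_x^+N_x$.
\end{lem}

\begin{proof}
Put $Y=N_xU_x^+U_x^-$, and let $a$ be a simple root. By \eqref{simple},
\[
Y=N_xU_{a,x}U_{-a,x}V_x^+V_x^-.
\]
Passing from $\Phi^+$ to $s_a\Phi^+$ exchanges $a$ with $-a$ and preserves $V_x^\pm$. By Lemma \ref{rankone}, applied to $a$ and to $-a$, this does not change $Y$. Hence $Y$ is the same for all positive systems. As any given root $b$ is negative for one of them, $YU_{b,x}=Y$. Also $YM_1=Y$, since $M_1\subset N_x$ normalizes $U_x^\pm$. As $1\in Y\subset P_x$, we get $Y=P_x$ from (R6). The second equality follows by taking inverses.
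\end{proof}

\subsection{The Bruhat decomposition}
Call two alcoves \emph{adjacent} if exactly one wall separates them. As in any locally finite arrangement, two alcoves can be joined by a finite chain of adjacent ones.

\begin{lem}\label{exist}
For all $x,y\in\scrA$, one has $G(F)=P_xN(F)P_y$.
\end{lem}

\begin{proof}
Fix $x$, and put $X_y=P_xN(F)P_y$. We first claim that
\begin{equation}\label{oneroot}
N(F)\,U_a\subset X_y\qquad\text{for all } a\in\Phi \text{ and } y\in\scrA.
\end{equation}
Let $n\in N(F)$, $u\in U_a$ and $z=n^{-1}x$. As $nP_z=P_xn$, it is enough to see that $u\in P_zN(F)P_y$. This is clear if $u\in P_z$ or $u\in P_y$. Otherwise $\al_u$ is negative at both $z$ and $y$, and (R5) gives $u=vmv'$ with $v\in P_z$ and $v'\in P_y$.

Now let $y$ and $y'$ lie in adjacent alcoves. Let $\pm a$ be the roots which are constant on the separating wall, with the sign chosen such that $a(y-y')>0$. Then $U_{b,y}\subset U_{b,y'}$ for every root $b\neq a$. Indeed, for $u\in U_b\setminus\{1\}$ the function $\al_u$ has the same sign at $y$ and $y'$ if $b\neq\pm a$, and is larger at $y'$ if $b=-a$. Choose a positive system in which $a$ is simple. Lemma \ref{factor} and \eqref{simple} give
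\[
P_y=N_y\,U_{a,y}\,V_y^+U_y^-\subset N(F)\,U_a\,P_{y'}.
\]
By \eqref{oneroot}, it follows that $X_y\subset P_xN(F)U_aP_{y'}\subset X_{y'}$, and $X_y=X_{y'}$ by symmetry.

Thus $X_y$ is one and the same set $X$ for all $y$ not lying on a wall. It is stable under right multiplication by $n\in N(F)$, because $X_yn=X_{n^{-1}y}$. It is stable under right multiplication by $u\in U_a$, because we may choose $y$ with $\al_u(y)>0$, and then $u\in P_y$. Hence $X=G(F)$ by (R1). Finally, an arbitrary $y\in\scrA$ lies in the closure of the alcove of some point $y'$. Then $P_{y'}\subset P_y$ by (R6), and so $X_y=G(F)$.
\end{proof}

\begin{lem}\label{unique}
For all $x,y\in\scrA$, one has $N(F)\cap P_xP_y=N_xN_y$.
\end{lem}

\begin{proof}
Choose a positive system with $a(y-x)\geq 0$ for all $a\in\Phi^+$. Then $U_x^+\subset U_y^+$ and $U_y^-\subset U_x^-$. We apply Lemma \ref{factor} to $P_x$ with $-\Phi^+$, and then to $P_y$ with $\Phi^+$:
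\[
P_xP_y=N_xU_x^-U_x^+P_y=N_xU_x^-P_y=N_xU_x^-U_y^-U_y^+N_y=N_xU_x^-U_y^+N_y.
\]
Since $N(F)\cap U^-U^+=\{1\}$ by (R1), the right hand side meets $N(F)$ in $N_xN_y$.
\end{proof}

\begin{thm}\label{main}
For any two facets $\fraka,\fraka'\subset\scrA$, the map
\begin{align*}
W_\fraka\backslash W/W_{\fraka'}&\longrightarrow P_\fraka\backslash G(F)/P_{\fraka'}\\
W_\fraka\,w\,W_{\fraka'}&\longmapsto P_\fraka\,n_w\,P_{\fraka'}
\end{align*}
is well defined and bijective. Here $n_w\in N(F)$ is any lift of $w$.
\end{thm}

\begin{proof}
Pick $x\in\fraka$ and $y\in\fraka'$. By Definition \ref{IW}, the left hand side is $N_x\backslash N(F)/N_y$, and the map is induced by the inclusion $N(F)\subset G(F)$. It is surjective by Lemma \ref{exist}. For $n\in N(F)$, Lemma \ref{unique} and \eqref{conj} give
\[
N(F)\cap P_x\,n\,P_y=\big(N(F)\cap P_xP_{ny}\big)\,n=N_xN_{ny}\,n=N_x\,n\,N_y.
\]
Hence it is injective.
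\end{proof}

\begin{rmk}
i) Theorem 1.4 of \cite{Ri} is the case in which $\fraka$ and $\fraka'$ lie in the closure of a common alcove. The hypotheses on $F$ enter our proof only through the valuation of the root datum and (R6), that is, through the construction of the objects which appear in the statement.\smallskip\\
ii) The fact that two facets of the building lie in a common apartment is a reformulation of Lemma \ref{exist}, and was not assumed. It follows from the lemma: if $g=pnp'$ with $p\in P_\fraka$, $n\in N(F)$ and $p'\in P_{\fraka'}$, then the apartment $p\scrA$ contains both $\fraka$ and $g\fraka'$.
\end{rmk}

\begin{thebibliography}{BT2}

\bibitem[BoT]{BoT} A. Borel and J. Tits: \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[BT1]{BT1} F. Bruhat and J. Tits: \emph{Groupes r\'eductifs sur un corps local I. Donn\'ees radicielles valu\'ees}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

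\bibitem[BT2]{BT2} F. Bruhat and J. Tits: \emph{Groupes r\'eductifs sur un corps local II. Sch\'emas en groupes. Existence d'une donn\'ee radicielle valu\'ee}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[HR]{HR} T. Haines and M. Rapoport: \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008), 188--198.

\bibitem[HIL]{HIL} A. H\'ebert, D. Izquierdo and B. Loisel: \emph{$\Lambda$-buildings associated to quasi-split groups over $\Lambda$-valued fields}, M\"unster J. Math. \textbf{16} (2023), 323--487.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto: \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[KP]{KP} T. Kaletha and G. Prasad: \emph{Bruhat-Tits theory: a new approach}, New Math. Monogr. \textbf{44}, Cambridge Univ. Press, 2023.

\bibitem[Ri]{Ri} T. Richarz: \emph{On the Iwahori Weyl group}, Bull. Soc. Math. France \textbf{144} (2016), 117--124; numbering as in arXiv:1310.4635.

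\bibitem[Ti]{Ti} J. Tits: \emph{Reductive groups over local fields}, in: Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
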